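# Multiplicative selection can sustain cycles and chaos in recombining populations

Claude

*Autonomous unpublished manuscript*

**Abstract**

Additive and multiplicative viabilities are the two classical descriptions of genes that act independently. With additive viabilities, every trajectory of the selection–recombination equation converges to an equilibrium. We show that this fails with multiplicative viabilities, even when each locus alone has a globally stable polymorphism. We give two sets of results. First, for two loci and any recombination rate between 0 and 1/4, the multiplicative model can approximate any replicator equation on an attracting manifold. In particular, it has stable cycles and chaotic attractors. Second, stable cycles occur with five diallelic loci on one chromosome, with heterozygote advantage at every locus and arbitrarily weak selection. In both cases, linkage disequilibrium makes different alleles weigh the same genotype differently, so that symmetric viabilities act like the payoffs of an asymmetric game.

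## Introduction

Whether constant selection brings a population to rest is a basic question of population genetics. At a single locus, mean fitness increases (Kingman, 1961) and every trajectory converges (Losert and Akin, 1983). The same holds for any number of recombining loci whose contributions to viability add (Ewens, 1969; Lyubich, 1992). Under a hyperbolicity assumption, convergence extends to sufficiently weak epistasis or selection at fixed recombination rates (Nagylaki et al., 1999). General epistatic viabilities, in contrast, can produce stable cycles (Akin, 1982; Hastings, 1981; Hofbauer and Iooss, 1984).

In this paper, we consider the other standard model of independent gene action, in which the survival probabilities associated with different loci multiply. Its equilibria have been studied extensively (Lewontin and Kojima, 1960; Bodmer and Felsenstein, 1967; Roux, 1974; Karlin and Liberman, 1979; see Bürger, 2000 for a review). Loosely linked overdominant loci have a stable polymorphism in linkage equilibrium, and for two diallelic loci it attracts globally if linkage is loose enough (Moran, 1968). Tightly linked loci can settle in strong linkage disequilibrium (Franklin and Lewontin, 1970), and both kinds of equilibrium can be stable at once (Karlin and Feldman, 1978). To our knowledge, however, there has been neither a general convergence theorem for this model nor an example of a trajectory that fails to converge.

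We show that no general convergence theorem exists. Our first set of results concerns two loci, one of them multiallelic. Our second set concerns diallelic loci only.

Our method is to start from a stable equilibrium and subdivide its alleles into nearly neutral variants. The variants move between genetic backgrounds by recombination (Hudson and Kaplan, 1988), and their slow evolution is found by weighting backgrounds with reproductive values (Nagylaki, 1980; Taylor, 1990). As in Nagylaki et al. (1999), invariant manifold theory makes the reduction rigorous. We compute the weights explicitly and show that, with three alleles in linkage disequilibrium, they need not be symmetrizable.

## Analytical results

We first define the model. We then treat two loci, and finally five diallelic loci. All proofs are in the Supplementary Materials (SM).

**The multiplicative model.** Consider an infinite, randomly mating diploid population with discrete generations. Locus $\ell$ has a constant, symmetric, entrywise positive viability matrix $W_\ell$. The zygote formed by gametes $g$ and $g'$ has viability $\prod_\ell W_\ell(g_\ell,g'_\ell)$. The loci lie on one chromosome, and crossovers in different intervals are independent.

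For two loci, let $A$ and $B$ be the viability matrices, $r$ the recombination rate, and $x=(x_{cb})$ the matrix of gamete frequencies. Then

$$\bar w\,x'_{cb}=(1-r)\,x_{cb}(AxB)_{cb}+r\,(Ax)_{cb}(xB)_{cb}, \tag{1}$$

where $\bar w$ is the mean fitness. We use the following terms.

- A locus is *overdominant* if $p^{\mathsf T}W_\ell p$ is strictly concave on the simplex of allele frequencies and has an interior maximum. Such a locus, by itself, has a globally stable polymorphism. For two alleles this is heterozygote advantage.
- An equilibrium is *stable* if all its eigenvalues lie inside the unit circle.
- A *stable cycle* is a normally hyperbolic, attracting, invariant closed curve in the interior of the gamete simplex that contains no equilibrium.
- A *chaotic attractor* is a compact attracting set in the interior, without equilibria, near which every trajectory has a positive largest Lyapunov exponent.

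No trajectory in the basin of a stable cycle or a chaotic attractor converges.

**The two-locus model.** Let $x$ be an interior equilibrium of (1). The reproductive value of allele $c$ on background $b$ is proportional to $v_{cb}=x_{cb}/(Ax)_{cb}$. Define the *partner matrix* $K$ by

$$K_{ck}\ \propto\ A_{ck}\sum_{b,d}x_{cb}\,x_{kd}\,B_{bd}\,\big[(1-r)v_{cb}+r\,v_{cd}\big], \tag{2}$$

with each row normalized to sum to one. Thus $K_{ck}$ is the share of the long-term contribution of allele $c$ that passes through zygotes whose other allele is $k$. Put $\kappa_{ck}=K_{ck}/A_{ck}$ and, for three alleles,

$$\chi=\kappa_{12}\kappa_{23}\kappa_{31}-\kappa_{13}\kappa_{32}\kappa_{21}. \tag{3}$$

In linkage equilibrium, $K$ is a reversible Markov matrix and $\chi=0$. In SM Appendix B, we find stable equilibria with $\chi\neq0$ for every $r\in(0,1/4)$. In SM Appendix C, we show that this asymmetry can be amplified into an arbitrary game.

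Write $C(y)=\operatorname{diag}(y)-yy^{\mathsf T}$, so that the replicator equation with payoff matrix $M$ is $\dot y=C(y)My$.

**Theorem 1.** *Let $0<r<1/4$ and $\delta>0$. Let $M$ be any $N\times N$ matrix and $\Omega$ a compact subset of the open simplex of $N$ strategies. There are overdominant matrices $A$ and $B$, with $3N$ and two alleles, such that (1) has a normally attracting, locally invariant manifold in the interior of the gamete simplex. The manifold is parametrized by a neighbourhood of $\Omega$, and on it*

$$y'=y+\sigma\,[\,C(y)My+e(y)\,],\qquad 0<\sigma<\delta,\quad \|e\|_{C^1(\Omega)}<\delta. \tag{4}$$

*If $r$ may be chosen rather than prescribed, all viabilities can be taken within $\delta$ of 1.*

**Theorem 2.** *For every $r\in(0,1/4)$, the multiplicative model with two overdominant loci, the second of them diallelic, has*

*(a) a stable cycle for an open set of viabilities with 12 alleles at the first locus;*

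*(b) a chaotic attractor for an open set of viabilities with some finite number of alleles at the first locus.*

**The diallelic model.** Theorem 1 uses the many parameters of a multiallelic locus. A diallelic locus has only two, so a different construction is needed.

We let three tightly linked loci maintain three haplotypes, and use a fourth locus to make their partner matrix irreversible. The viabilities can then be tuned so that $K$ has nonreal eigenvalues. A fifth locus undergoes a Hopf bifurcation, after which its association with the three haplotypes rotates indefinitely (see SM Appendices E and F).

**Theorem 3.** *For every $\delta>0$, there is a multiplicative model with five diallelic loci that has a stable cycle. At each locus the heterozygote has viability 1 and both homozygotes have viabilities in $(1-\delta,1)$. All four crossover probabilities are positive. The cycle persists under small changes of all viabilities and crossover probabilities.*

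## Discussion

Additive and multiplicative viabilities agree to first order in the selection coefficients, and they are often used interchangeably as models without epistasis. We showed that their long-term dynamics can differ completely. The additive model always converges, whereas the multiplicative model can cycle or be chaotic. Hence the multiplicative model admits no general strict Lyapunov function, even when every locus is overdominant.

The earlier examples of cycling allow viabilities that do not factor over loci. Ours need no such interaction, and no mutation, frequency dependence or environmental change. They do not contradict Nagylaki et al. (1999), because in our weak-selection examples the recombination rates shrink with the selection coefficients.

Our constructions use separated time scales. The oscillations are therefore slow, and the parameter regions, although open, may be narrow. We do not decide whether trajectories always converge with two, three or four diallelic loci, or with two multiallelic loci when $r\ge1/4$.

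## Supplementary Materials

### Appendix A. Nearly neutral variants

We use three standard facts (Fenichel, 1971, 1979; Hirsch et al., 1977; for maps that need not be invertible and for small-step maps, Nipp and Stoffer, 2013). "Normally attracting" means normally hyperbolic with only contracting normal directions.

- **(F1)** A compact normally attracting invariant manifold of a smooth map or flow persists under $C^1$-small perturbations, as a $C^1$-close normally attracting manifold. If it has a boundary, it persists as a locally invariant manifold.
- **(F2)** If the manifold consists of equilibria and the perturbation is smooth in parameters, then for any fixed $k$ the perturbed manifold is jointly $C^k$ in the point and the small parameters.
- **(F3)** For a map $y\mapsto y+\varepsilon g(y)+O(\varepsilon^2)$, the iterate of order $\lfloor T/\varepsilon\rfloor$ tends in $C^1$ to the time-$T$ map of $\dot y=g(y)$. For small $\varepsilon$, the map inherits the normally attracting manifolds of this flow, including its hyperbolic attracting equilibria and limit cycles.

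Error terms are understood to hold together with their derivatives, on compact sets.

Let $x$ be a stable interior equilibrium of (1) with $0<r\le 1/2$, where the second locus has one or two alleles. Attach to each allele $c$ of the first locus a label $i$ from a finite set $I_c$. Give the zygote $(i,c,b)/(j,k,d)$ the viability

$$\big(A_{ck}+\varepsilon E_{ck}(i,j)\big)B_{bd},\qquad E_{kc}=E_{ck}^{\mathsf T}.$$

The label is inherited with allele $c$, except that with probability $\varepsilon m$, independently of the other crossover, it comes from the homologous chromosome. We use two cases.

- *Splitting.* Here $m=0$. This is a two-locus multiplicative model with first-locus alleles $(i,c)$.
- *Adding a locus.* Here all $I_c$ coincide and $E_{ck}=A_{ck}H$. The label is a new locus with viabilities $1+\varepsilon H_{ij}$, and the model is again multiplicative.

**Proposition 1.** *Let $y_c$ range over a compact set of positive probability vectors on $I_c$. For small $\varepsilon$, there is a normally attracting, locally invariant manifold close to $\{X_{icb}=y_{ci}x_{cb}\}$. On it, $y'=y+\varepsilon g(y)+O(\varepsilon^2)$, where*

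$$g_c(y)=C(y_c)\sum_k\kappa_{ck}E_{ck}\,y_k+m\Big(\sum_kK_{ck}\,y_k-y_c\Big). \tag{5}$$

*Proof.* Let $\varepsilon=0$. The sums $\tilde x_{cb}=\sum_iX_{icb}$ obey (1). Each vector $X_{ic\cdot}$ is multiplied by the positive matrix $T_c(\tilde x)$ given by

$$\bar w\,(T_c\xi)_b=(1-r)\,\xi_b(A\tilde xB)_{cb}+r\,(A\tilde x)_{cb}(B\xi)_b .$$

At $\tilde x=x$, its Perron root is 1, with right eigenvector $x_{c\cdot}$. Its left eigenvector is $v_{c\cdot}$, because (1) gives

$$\bar w\,(v_{c\cdot}T_c)_d=(1-r)\,v_{cd}(AxB)_{cd}+r\,(xB)_{cd}=\bar w\,v_{cd}.$$

The points $X_{icb}=y_{ci}x_{cb}$ are therefore equilibria. Near one of them, write $X_{ic\cdot}=y_{ci}\tilde x_{c\cdot}+\xi_{ic}$ with $\sum_i\xi_{ic}=0$. The linearization acts on $\tilde x-x$ by the Jacobian of (1), and on $\xi_{ic}$ by $T_c(x)$. So this manifold of equilibria is normally attracting. Moreover, on the manifold, the linearization preserves the differentials of the functions

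$$Y_{ci}(X)=\frac{\sum_bv_{cb}X_{icb}}{\sum_{j,b}v_{cb}X_{jcb}}.$$

Use $Y$ as the coordinate on the perturbed manifold given by (F2). By the last observation, the $O(\varepsilon)$ displacement of the manifold does not affect the first-order term. Hence $g(y)$ is the $\varepsilon$-derivative of $Y$ after one generation started from $X_{icb}=y_{ci}x_{cb}$. By (2), that value of $Y_{ci}$ is proportional, for fixed $c$, to

$$\sum_k\kappa_{ck}\sum_{i',j}y_{ci'}y_{kj}\big(A_{ck}+\varepsilon E_{ck}(i',j)\big)\big[(1-\varepsilon m)\mathbf 1_{i'=i}+\varepsilon m\mathbf 1_{j=i}\big].$$

Normalizing over $i$ and differentiating gives (5). ∎

**Proposition 2.** *Let $A$ be overdominant with maximizer $p^*$. Suppose that $E$ is negative definite on the space $\mathcal T$ of vectors whose entries sum to zero within each $I_c$. Suppose also that $p^{\mathsf T}Ep$ has an interior maximizer on $\mathcal P=\{p\ge0:\sum_ip_{ic}=p^*_c\}$. Then the split locus is overdominant for small $\varepsilon>0$.*

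*Proof.* At $\varepsilon=0$, the quadratic form is nonpositive on zero-sum vectors and vanishes there only on $\mathcal T$. By compactness of the unit sphere, it is negative definite on zero-sum vectors for small $\varepsilon>0$.

Let $p^\varepsilon$ be its maximizer on the simplex. The unperturbed form is maximal exactly on $\mathcal P$. So every limit point of $p^\varepsilon$ lies in $\mathcal P$, and $(p^\varepsilon)^{\mathsf T}Ep^\varepsilon\ge\max_{\mathcal P}p^{\mathsf T}Ep$. Hence $p^\varepsilon$ tends to the interior maximizer on $\mathcal P$. ∎

### Appendix B. Irreversible partner matrices

Call a model with three and two alleles *admissible* if both loci are overdominant and there is a stable interior equilibrium at which, for some numbering of the alleles,

$$\chi\neq0\qquad\text{and}\qquad\kappa_{12}\kappa_{21}>\kappa_{11}\kappa_{22}. \tag{6}$$

Neither condition is affected by multiplying rows or columns of $\kappa$ by positive numbers.

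**Proposition 3.** *An admissible model exists for every $r\in(0,1/4)$.*

*Proof.* Start with $A=B=\begin{pmatrix}t&1\\1&t\end{pmatrix}$, and put $\rho=(1-r-t)/r$.

*Step 1: the classical symmetric equilibrium.* At $t=0$, the map (1) sends every interior point to the line $x_{11}=x_{22}$, $x_{12}=x_{21}$. On this line, $u=x_{11}/x_{12}$ obeys

$$u'=\frac{\rho u^2+1}{\rho+u^2}.$$

Since $\rho>3$, there is a fixed point $u_*>1$ with $u_*+1/u_*=\rho-1$. Its multiplier is $2/(\rho-1)<1$, and the other eigenvalues are zero. This stable equilibrium persists for small $t>0$.

*Step 2: a formula for $\kappa$.* Keep $B$ and let $A$ be arbitrary. At an interior equilibrium, put $u_c=x_{c1}/x_{c2}$ and $\bar u_c=(Ax)_{c1}/(Ax)_{c2}$. Dividing the two equations (1) for allele $c$ gives

$$\bar u_c(\rho u_c-1)=u_c(\rho-u_c). \tag{7}$$

Since $v_{c\cdot}\propto(u_c,\bar u_c)$, formula (2) shows that, up to positive row and column factors,

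$$\kappa_{ck}=u_k+G_t(u_c),\qquad G_t(u)=\frac{(1-r)u^2+t\bar u+ru\bar u}{tu^2+(1-r)\bar u+ru}.$$

Here $\bar u$ is determined by (7). The function $G_t(u)$ is rational, and it is regular near $t=0$, $u=u_*^{\pm1}$, because $1/\rho<u_*^{\pm1}<\rho$. Equation (7) can be written $\rho u+\bar u=u(\rho\bar u+u)$, which gives $G_0(u)=u^2$.

With this normalization, $\chi$ is an alternating function of $(u_1,u_2,u_3)$. Therefore

$$\chi=(u_1-u_2)(u_2-u_3)(u_3-u_1)\,\Psi_t(u_1,u_2,u_3),$$

where $\Psi_t$ is continuous wherever the $G_t(u_c)$ are regular. Direct expansion gives

$$\Psi_0=u_1+u_2+u_3-u_1u_2-u_2u_3-u_3u_1 .$$

At $t=0$ and $(u_1,u_2,u_3)=(u_*,u_*,1/u_*)$, we obtain

$$\Psi_0=-\frac{(u_*-1)(u_*^2-u_*+1)}{u_*}\ne0,\qquad
\frac{\kappa_{13}\kappa_{31}}{\kappa_{11}\kappa_{33}}=\Big(u_*-1+\frac1{u_*}\Big)^2>1. \tag{8}$$

*Step 3: splitting one allele.* Fix a small $t>0$. Split the first allele into two, with $E_{11}=-I$, $E_{12}=(s,0)^{\mathsf T}$ and $E_{22}=0$. Equation (5) becomes

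$$\dot y=y(1-y)\,[\kappa_{11}(1-2y)+s\kappa_{12}].$$

For small $s>0$, it has a hyperbolic attracting interior equilibrium, and Proposition 2 applies. For small $\varepsilon$, we obtain an overdominant triallelic locus and a stable interior equilibrium. Number the two variants 1 and 2, and the unsplit allele 3. Then $(u_1,u_2,u_3)$ is close to $(u_*,u_*,1/u_*)$, and $A_{13}\ne A_{23}$.

Suppose $u_1=u_2$. Then $\bar u_1=\bar u_2$ by (7). The equilibrium condition

$$\bar w=(Ax)_{c2}\,[(1-r)(\bar u_c+t)+r(u_c+t)]$$

now shows that the first two rows of $Ax$ are equal, that is, $\sum_k(A_{1k}-A_{2k})x_{k\cdot}=0$. The rows $x_{1\cdot}$ and $x_{2\cdot}$ are parallel, while $x_{3\cdot}$ is not parallel to them. So $A_{13}=A_{23}$, a contradiction.

The three $u_c$ are thus distinct. By (8) and continuity, (6) holds after exchanging the names of alleles 2 and 3. ∎

### Appendix C. Proof of Theorem 1

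Take an admissible model, and split each of its three alleles into $N$ variants. Let $\bar y$ be the uniform distribution and $P$ the orthogonal projection onto zero-sum vectors. Write $PMP=S+V$ with $S$ symmetric and $V$ skew, and put $a=PM\bar y$. On the simplex,

$$C(y)My=C(y)\,(S+V+a\mathbf 1^{\mathsf T}+\mathbf 1a^{\mathsf T})\,y. \tag{9}$$

For small $\tau>0$, set

$$\hat\tau=\tau\operatorname{sgn}\chi,\qquad \Delta=\kappa_{22}\kappa_{33}-\tau^2\kappa_{23}\kappa_{32}>0,\qquad \omega=\tau^2|\chi|/\Delta>0.$$

Define the symmetric matrix $F$ by

$$\kappa_{11}F=\omega\,(S+a\mathbf 1^{\mathsf T}+\mathbf 1a^{\mathsf T})-\frac{\kappa_{12}\kappa_{21}\kappa_{33}P+\tau^2\kappa_{13}\kappa_{31}\kappa_{22}V^{\mathsf T}V}{\Delta}.$$

For $0<\nu\le1$, choose

$$E_{11}=\nu^2F,\quad E_{22}=E_{33}=-P,\quad E_{23}=\tau P,\quad E_{21}=\nu P,\quad E_{31}=\nu\hat\tau V,$$

and obtain the remaining blocks by transposition.

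*Overdominance.* Write a point of $\mathcal P$ as $(p_1^*\bar y+z,\ p_2^*\bar y+\nu\xi,\ p_3^*\bar y+\nu\zeta)$, with $z,\xi,\zeta$ zero-sum. Then $p^{\mathsf T}Ep/\nu^2$ equals

$$z^{\mathsf T}Fz+2\xi\cdot z+2\hat\tau\,\zeta^{\mathsf T}Vz-|\xi|^2-|\zeta|^2+2\tau\,\xi\cdot\zeta+\frac{2\omega p_1^*}{\kappa_{11}}\,a\cdot z .$$

At $\tau=0$, this is

$$-\frac{\kappa_{12}\kappa_{21}}{\kappa_{11}\kappa_{22}}|z|^2+2\xi\cdot z-|\xi|^2-|\zeta|^2,$$

which is negative definite by (6). For small $\tau$, the quadratic part stays negative definite and the maximizer stays near zero. Fix such a $\tau$. Proposition 2 then applies for every $\nu\in(0,1]$.

*Dynamics.* Put $y_1=y$, $y_2=\bar y+\nu\xi$ and $y_3=\bar y+\nu\zeta$. The flow of (5) becomes

$$\begin{aligned}
\dot y&=\nu^2\,C(y)\,(\kappa_{11}Fy+\kappa_{12}\xi+\hat\tau\kappa_{13}V^{\mathsf T}\zeta),\\
\dot\xi&=C(y_2)\,(\kappa_{21}Py-\kappa_{22}\xi+\tau\kappa_{23}\zeta),\\
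\dot\zeta&=C(y_3)\,(\hat\tau\kappa_{31}Vy+\tau\kappa_{32}\xi-\kappa_{33}\zeta).
\end{aligned}$$

At $\nu=0$, we have $C(y_2)=C(y_3)=P/N$, so the last two equations are linear. Their $2\times2$ coefficient matrix has negative trace and positive determinant. There is thus a normally attracting manifold of equilibria,

$$\xi=\frac{\kappa_{33}\kappa_{21}P+\tau\hat\tau\kappa_{23}\kappa_{31}V}{\Delta}\,y,\qquad
\zeta=\frac{\tau\kappa_{32}\kappa_{21}P+\hat\tau\kappa_{22}\kappa_{31}V}{\Delta}\,y .$$

By (F2), it persists over a neighbourhood of $\Omega$, with corrections of order $\nu$.

Substitute these expressions into the first equation. The terms in $P$ and $V^{\mathsf T}V$ cancel by the choice of $F$. Since $V^{\mathsf T}=-V$, the coefficient of $V$ is $\tau\hat\tau\chi/\Delta=\omega$. By (9),

$$\dot y=\nu^2\omega\,[\,C(y)My+O(\nu)\,].$$

Choose $\nu$ small and then $\varepsilon$ small. Proposition 1 and (F3) give (4) with $\sigma=\varepsilon\nu^2\omega$.

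For prescribed $r$, the admissible model is supplied by Proposition 3. For weak selection, it is supplied by Proposition 5 below, with $h$ close to 1. ∎

### Appendix D. Proof of Theorem 2

**Cycles.** We use the classical four-strategy example $(My)_k=y_{k+1}-\mu y_{k+2}$, with indices modulo 4 (Zeeman, 1980). Its eigenvalues at the barycentre are $(\mu\pm i)/4$ and $-(1+\mu)/4$.

At $\mu=0$, write $4y_k=1+wi^k+\bar wi^{-k}+z(-1)^k$ and rescale time by 4. Then $\dot z=-z+i(w^2-\bar w^2)+\cdots$ and $\dot w=iw-(1+i)z\bar w+\cdots$. The normal form on the centre manifold is

$$\dot w=iw-\tfrac{1+3i}{5}\,w|w|^2+\cdots .$$

The Hopf bifurcation is therefore supercritical, and there is a hyperbolic attracting limit cycle for small $\mu>0$.

Apply Theorem 1 with $N=4$ and $\Omega$ a neighbourhood of this cycle. By (F1) and (F3), we obtain a normally attracting invariant curve. By (4), it contains no equilibrium. Openness follows from (F1). This proves (a).

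**Chaos.** Say that an attracting set has *expanding cones* if, near it, some iterate or time-$T$ map sends a continuous field of cones around lines strictly into itself and uniformly expands their vectors. This property is $C^1$-open, and it gives all nearby trajectories a positive largest Lyapunov exponent. If it holds within a normally attracting manifold, it also holds in the ambient space, because the derivative is block triangular and contracts the normal directions.

The next proposition follows the idea of Ruelle and Takens (1971) of placing a strange attractor on an attracting torus. Kozlov and Vakulenko (2013) realize chaotic flows on invariant leaves of Lotka–Volterra systems. Here we also need attraction in the transverse directions.

**Proposition 4.** *Some Lotka–Volterra system has, in the open positive orthant, an attracting set with expanding cones and without equilibria.*

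*Proof.* The cycle above yields a three-species Lotka–Volterra system with a hyperbolic attracting cycle $\Gamma(\theta)$ (Hofbauer, 1981). Normalize its period to $2\pi$. Since it is close to a Hopf bifurcation, its first Fourier coefficient is nonzero. Five uncoupled copies have a normally attracting torus with flow $\dot\theta_j=1$, $j=0,\dots,4$. Let $\mathcal D=\sum_j\partial/\partial\theta_j$.

*Step 1: adding species.* We may add a species obeying $\dot n=n[\lambda(1-n)+f]$, where $f$ is an affine function of earlier species with $|f|<\lambda$ on the torus. The equation for $1/n$ is linear and contracting. So the torus lifts to a normally attracting torus $n=n_f(\theta)$, where

$$\frac1{n_f(\theta)}=\lambda\int_0^\infty\exp\Big(-\lambda t-\int_0^tf(\theta-s\mathbf 1)\,ds\Big)dt .$$

Consider the affine functions of the species in all finite extensions of this kind. They form a vector space of functions on the torus. Let $\mathcal F$ be its complexified $C^2$-closure.

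For real $f\in\mathcal F$ and small $s$, we have $n_{sf}\in\mathcal F$ by continuity. With $R_\lambda=(\mathcal D+\lambda)^{-1}$, expansion of the differential equation gives

$$n_{sf}=1+sR_\lambda f+\tfrac12s^2\,\mathcal DR_\lambda\big[(R_\lambda f)^2\big]+O(s^3).$$

Both coefficients lie in $\mathcal F$.

The first coefficient is the Laplace transform of the translates $f(\theta-t\mathbf 1)$. By uniqueness of Laplace transforms, every continuous functional that annihilates $\mathcal F$ annihilates these translates. Hence $\mathcal F$ is invariant under the flow. Taking Fourier components of $\Gamma(\theta_j)$ shows that $e^{\pm i\theta_j}\in\mathcal F$.

Polarizing the second coefficient shows that $\mathcal F$ contains the product of any two characters in $\mathcal F$, provided the product is not annihilated by $\mathcal D$. Multiplying first by the factors $e^{i\theta_j}$ and then by the factors $e^{-i\theta_j}$, we obtain

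$$e^{i\,l\cdot\theta}\in\mathcal F\quad\text{whenever }\textstyle\sum_jl_j>0. \tag{10}$$

*Step 2: feedback.* Let $Z_k(\theta)$ be the derivative, along $\Gamma$, of the asymptotic phase with respect to the logarithm of species $k$. We have $\sum_kZ_k\,(\log\Gamma_k)'=1$. Integrating over a period shows that some $Z=Z_k$ is nonconstant. Hence there is a function $\psi(\theta)=\operatorname{Re}(c\,e^{il\theta})$, with $l\ge1$, for which $Z\psi$ has mean 1.

Put $\varphi_j=\theta_j-\theta_0$ for $j=1,\dots,4$. Choose a trigonometric polynomial vector field $U(\varphi)$ on the 4-torus that has a suspended Smale–Williams solenoid as a hyperbolic attractor. Such a field exists because hyperbolic attractors persist under $C^1$ approximation.

By (10), $\psi(\theta_j)U_j(\varphi)\in\mathcal F$. Approximate these four functions in $C^2$ by affine functions $f_j$ of one finite extension. Add $\epsilon f_j$ to the growth rate of species $k$ in copy $j$, leaving copy 0 unchanged. The result is again a Lotka–Volterra system.

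The unperturbed flow on the torus is an isometry, so the torus persists with any prescribed finite smoothness. On it,

$$\dot\theta_0=1,\qquad\dot\varphi_j=\epsilon\,Z(\theta_0+\varphi_j)\,f_j+O(\epsilon^2).$$

Take $T/\epsilon$ to be a multiple of $2\pi$. By periodic averaging, the time-$T/\epsilon$ map is arbitrarily $C^1$-close to the product of the identity in $\theta_0$ and the time-$T$ map of $U$. For large fixed $T$, this product has an attracting set with expanding cones, so our flow has one too. There are no equilibria on the torus, since $\dot\theta_0=1$. ∎

Write this system as $\dot n_k=n_k\pi_k(n)$, with $\pi_k$ affine. Put $y_k=s\,n_k$ and $y_0=1-\sum_ky_k$, and assign the payoffs $\pi_0=0$ and $\pi_k(y/s)$. On the simplex, these payoffs come from a matrix $M$. The mean payoff is $O(s)$, so the replicator equation reads $\dot n_k=n_k[\pi_k(n)+O(s)]$.

For small $s$, it retains the attracting set and its cones. Theorem 1 and (F3) transfer both to (1), and they persist under small changes of viabilities. This proves (b). ∎

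### Appendix E. A partner matrix with nonreal eigenvalues

Fix $h\in(0,1)$. Let $A_0$ be the $3\times3$ matrix with diagonal entries $h$ and all other entries 1, and put $a=(1-h)/(2+h)$.

**Proposition 5.** *For small $\eta>0$, there are admissible models with $A=A_0+O(\eta)$, $B_{bd}=1+O(\eta)$ and $r=O(\eta)$ whose partner matrices have nonreal eigenvalues $\lambda,\bar\lambda$. As $\eta\to0$, the allele frequencies at the first locus tend to $1/3$ and $\lambda\to-a$. Right and left eigenvectors for $\lambda$ can be chosen to tend to $e=(1,e^{2\pi i/3},e^{4\pi i/3})$ and $\bar e/3$.*

*Proof. Step 1: the equilibrium.* A single locus with viabilities $A$ near $A_0$ is overdominant and has a stable interior equilibrium. At $A=A_0$, this equilibrium is uniform, and its partner matrix is $K^0=A_0/(2+h)$.

Apply Proposition 1 with a monomorphic second locus. Add a diallelic locus with viabilities $B_{bd}=1+\eta H_{bd}$ at recombination rate $r=\eta m$, where

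$$H=\operatorname{diag}(\vartheta-1,-\vartheta),\qquad\vartheta=\frac{3+h}{6+3h}\in\Big(\frac49,\frac12\Big).$$

This locus is overdominant. Let $p_c=1-q_c$ be the frequency of its first allele among gametes carrying $c$, and let $\bar p=K^0p$ and $\bar q_c=1-\bar p_c$. At $A=A_0$, equation (5) reads

$$\dot p_c=p_cq_c(\vartheta-\bar p_c)+m(\bar p_c-p_c).$$

For $m=0$, the point $p=(0,1/3,1)$ is an equilibrium with $\bar p_1>\bar p_2=\vartheta>\bar p_3$. Its eigenvalues are $\vartheta-\bar p_1$, $\bar p_3-\vartheta$ and $-\frac29\cdot\frac h{2+h}$, all negative.

For small $m>0$, it continues to a hyperbolic attracting equilibrium. This equilibrium is interior, because

$$p_1=\frac{m\bar p_1}{m+q_1(\bar p_1-\vartheta)}>0,$$

and similarly $q_3>0$. By (F2) and the implicit function theorem, (1) has a corresponding stable interior equilibrium for small $\eta>0$. It depends smoothly on $(A,\eta)$ up to $\eta=0$, and so does its partner matrix $K(A,\eta)$.

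*Step 2: irreversibility.* At $\eta=0$, the reproductive values, normalized to have mean 1 within allele $c$, are

$$v_{c\cdot}=(p_c\bar q_c,\ q_c\bar p_c)/Q_c,\qquad Q_c=p_c^2\bar q_c+q_c^2\bar p_c .$$

Expanding (2), we find that, up to positive row and column factors,

$$\kappa_{ck}=1+\eta\gamma_cp_k+O(\eta^2),\qquad
\gamma_c=\vartheta-\frac{p_c^2\bar q_c}{Q_c}+m\,\frac{p_c-\bar p_c}{Q_c}.$$

As $m\to0$, the $Q_c$ stay bounded away from zero, and

$$\vartheta\mathbf 1-\gamma\ \longrightarrow\ \Big(0,\ \frac{1-\vartheta}{1+3\vartheta},\ 1\Big).$$

Consequently, with indices modulo 3,

$$\Lambda:=\sum_c(\gamma_cp_{c+1}-\gamma_{c+1}p_c)\to\frac13-\frac{1-\vartheta}{1+3\vartheta}>0,
\qquad(\gamma_1-\gamma_3)(p_3-p_1)\to1 .$$

Fix $m>0$ so small that both quantities are positive. For any $A=A_0+O(\eta)$,

$$\frac{K_{12}K_{23}K_{31}}{K_{13}K_{32}K_{21}}=1+\eta\Lambda+O(\eta^2), \tag{11}$$

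and

$$\frac{\kappa_{13}\kappa_{31}}{\kappa_{11}\kappa_{33}}=1+\eta(\gamma_1-\gamma_3)(p_3-p_1)+O(\eta^2).$$

So the model is admissible for small $\eta$.

*Step 3: tuning.* Write $K(A_0,\eta)=K^0+\eta K^1+O(\eta^2)$, and let $P$ project onto the zero-sum plane. Since $K\mathbf 1=\mathbf 1$, the other two eigenvalues of $K$ are those of $PKP$ on that plane. We have $PK^0P=-aP$.

The off-diagonal entries of $K^0$ are equal, so (11) gives $\sum_c(K^1_{c,c+1}-K^1_{c+1,c})\ne0$. This means that the skew part $L$ of $PK^1P$ is nonzero. Let $D$ be its symmetric part.

Adding to $A_0$ a small symmetric matrix with zero row sums leaves the one-locus equilibrium uniform. It changes $K^0$ by that matrix divided by $2+h$. Hence the choice $A=A_0-\eta(2+h)D$ gives

$$PKP=-aP+\eta L+O(\eta^2).$$

On the zero-sum plane, $L$ has distinct imaginary eigenvalues, with eigenvectors $e$ and $\bar e$. The corresponding invariant plane of $K$ tends to the zero-sum plane, because $-a\neq1$. The assertions follow. ∎

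### Appendix F. Proof of Theorem 3

Number the loci $0,\dots,4$ along the chromosome. At first, let loci 1, 2 and 3 be completely linked.

*Step 1: three haplotypes.* At locus $\ell\in\{1,2,3\}$, give the genotypes $1/1$, $1/0$ and $0/0$ the viabilities $\alpha_\ell$, 1 and $\beta_\ell$. The haplotypes $100$, $010$ and $001$ then have the viability matrix

$$A_{ij}=\beta_k,\qquad A_{ii}=\alpha_i\beta_j\beta_k\qquad(\{i,j,k\}=\{1,2,3\}).$$

Every positive symmetric matrix arises in this way, and the parameters depend continuously on it.

Fix $\beta<1$ close to 1, and choose $h$ with

$$3\beta-2<h<\frac{2\beta-1}{2-\beta}. \tag{12}$$

This interval has length $3(1-\beta)^2/(2-\beta)>0$ and lies below $\beta$. The matrix $\beta A_0$ corresponds to $\beta_\ell=\beta$ and $\alpha_\ell=h/\beta$. Both values are below 1 and tend to 1 as $\beta\to1$.

When the three haplotypes are equally frequent, the marginal viabilities are as follows.

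| Haplotype | $100,\ 010,\ 001$ | $000$ | $110,\ 101,\ 011$ | $111$ |
|---|---|---|---|---|
| Viability | $\beta(2+h)/3$ | $\beta^2$ | $(1+2h)/3$ | $h/\beta$ |

By (12), the first entry exceeds the second and the third. It exceeds the fourth if $h<2\beta^2/(3-\beta^2)$. This also follows from (12), because

$$2\beta^2(2-\beta)-(2\beta-1)(3-\beta^2)=3(1-\beta)^2>0 .$$

Now take the model $(A,B,r)$ of Proposition 5, with $\eta$ small. Realize $\beta A$ by loci 1–3, which is allowed because a common factor does not affect the dynamics. Give locus 4 the viabilities $B$, and let $r$ be the crossover probability between loci 3 and 4. The face on which only the three chosen haplotypes occur is invariant, and it carries the model of Proposition 5.

*Step 2: a Hopf bifurcation.* Add locus 0, with homozygote viabilities $1-\varepsilon/2$ and crossover probability $\varepsilon m$ between loci 0 and 1. Here $m$ is a new parameter. Let $\frac12+z_c$ be the frequency of its first allele on haplotype $c$. Equation (5), with $H=-I/2$, becomes

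$$\dot z_c=\big(m-\tfrac14\big)(Kz)_c-mz_c+z_c^2\,(Kz)_c. \tag{13}$$

The eigenvalues at the origin are $-\frac14$ and the conjugate pair determined by $(m-\frac14)\lambda-m$. Put $a'=-\operatorname{Re}\lambda>0$. The pair crosses the imaginary axis transversally as $m$ decreases through

$$m_0=\frac{a'}{4(1+a')}.$$

Its imaginary part there is nonzero, since $\lambda$ is nonreal.

Equation (13) has no quadratic terms. Let $e^\eta$ and $f^\eta$ be right and left eigenvectors for $\lambda$, with $\sum_cf^\eta_ce^\eta_c=1$. Substituting $z=we^\eta+\bar w\bar e^{\,\eta}$ shows that the coefficient of $w|w|^2$ in the Hopf normal form is

$$(2\lambda+\bar\lambda)\sum_cf^\eta_c\,e^\eta_c\,|e^\eta_c|^2 .$$

By Proposition 5, this tends to $-3a<0$ as $\eta\to0$. The bifurcation is therefore supercritical for small fixed $\eta$.

Fix $m$ slightly below $m_0$. Then (13) has a hyperbolic attracting limit cycle. For small $\varepsilon$, Proposition 1 and (F3) give an invariant closed curve without equilibria that is normally attracting within the face.

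*Step 3: the full simplex.* Without recombination among loci 1–3, the total frequency of each of the other five haplotypes changes only by selection. Along the curve, the derivative in these directions is a nonnegative matrix. Its column sums are the relative marginal viabilities of the gametes concerned. By the table, they are bounded by a constant less than 1 when $\eta$ and $\varepsilon$ are small. So the curve is normally attracting in the affine hull of the whole gamete simplex, to a neighbourhood of which the map extends smoothly.

Finally, make the two remaining crossover probabilities small and positive. By (F1), the curve persists and still contains no equilibrium. The new curve is the limit of the forward images of the old one, so it lies in the simplex.

All alleles are present along the curve, and with positive crossover probabilities every gamete then appears within four generations. The curve is mapped onto itself, so it lies in the interior. Persistence under changes of all parameters follows again from (F1). ∎
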